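\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{exmp}{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\err}{err}
\def\C{\mathcal{C}}
\def\Z{\mathbb{Z}}

\title{Stability of amalgams over arbitrary finite subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when amalgamation over a finite subgroup preserves flexible stability, both in the Hilbert--Schmidt norm and in permutations. It does so if the finite residuals of the two factors meet the amalgamated subgroup in the same subgroup, for instance if the factors are residually finite. For any two different intersections there are stable factors whose amalgam is not even very flexibly stable. We also prove stability in the strict sense when the finite subgroup is almost normal, and when the factors are amenable or, more generally, graphs of amenable groups. The results apply to HNN extensions as well, and answer three questions of Gerasimova and Shchepin.
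\end{abstract}

\section{Introduction}

A group is stable with respect to a class $\C$ of metric groups if its approximate homomorphisms into members of $\C$ can be corrected to homomorphisms. It is flexibly stable if this can be done after a slight enlargement of the target. We consider the class $\C_{HS}$ of unitary groups with the normalized Hilbert--Schmidt metric and the class $\C_P$ of symmetric groups with the normalized Hamming metric. A statement that names no class holds for each of the two.

Virtually free groups are stable (\cite{LL} for $\C_P$, \cite{GS0} for $\C_{HS}$). This suggests that stability should survive amalgamation over finite subgroups. Arzhantseva and P\u{a}unescu \cite{AP} confirmed this for $\C_P$ under strong assumptions on one of the factors.

The work closest to ours is that of Gerasimova and Shchepin \cite{GS}. They proved that amalgams and HNN extensions preserve flexible stability if the finite subgroup is almost normal, that is, has finitely many conjugates. They proved that stability is preserved if it is normal. They also treated doubles and some subgroups of prime order. They asked whether stability is preserved in the almost normal case (Question 2), and whether (flexible) stability is preserved over an arbitrary finite subgroup (Question 3).

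The answer to the last question is governed by the finite residual $\Res(G)$, the intersection of all finite index subgroups of $G$.

\begin{theorem*}[Theorem~\ref{flex}, Theorem~\ref{sharp}]
Let $N_1,N_2$ be normal subgroups of a finite group $H$. Consider all pairs of finitely generated groups $G_1,G_2$ containing $H$ with $H\cap\Res(G_j)=N_j$. The following are equivalent.
\begin{enumerate}
\item $N_1=N_2$.
\item $G_1*_HG_2$ is flexibly stable whenever $G_1$ and $G_2$ are flexibly stable.
\item $G_1*_HG_2$ is very flexibly stable whenever $G_1$ and $G_2$ are stable.
\end{enumerate}
\end{theorem*}

The positive part holds for all finite graphs of groups with finite edge groups, and the loss in the gluing is linear (Theorem~\ref{linear}). A flexibly stable group that is approximable (hyperlinear for $\C_{HS}$, sofic for $\C_P$) is residually finite. Hence \emph{among approximable groups, flexible stability is preserved by all amalgams and HNN extensions over finite subgroups}.

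The negative part shows that Hilbert--Schmidt stability is not preserved by amalgamation over any non-trivial finite group. This contrasts with the operator norm \cite[Section 3]{GS}. The proof uses the recently established existence of non-hyperlinear groups \cite{ALT,FSS}. By the positive part, such groups cannot be avoided.

For stability in the strict sense we prove the following.

\begin{theorem*}[Theorem~\ref{strict}]
An amalgam or HNN extension of stable groups over finite subgroups is stable in each of the following cases:
\begin{enumerate}
\item the finite subgroups are almost normal;
\item the given groups are fundamental groups of finite graphs of amenable groups.
\end{enumerate}
\end{theorem*}

The first case answers Question 2 of \cite{GS}. In the second case the finite subgroups are arbitrary, and the graphs of amenable groups may have infinite edge groups. We do not prove strict stability for all amalgams of residually finite stable groups; see Section~\ref{open}.

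As in \cite{LL,GS}, we reduce the gluing to matching the isomorphism types of the restrictions to the finite subgroup. The arguments there depend on the structure of the cone of such types. This cone need not be finitely generated (Proposition~\ref{cone}, which answers Question 1 of \cite{GS}). Our starting point is that the possible \emph{mismatches} of types nevertheless form a group.

\section{Preliminaries}

\subsection{Stability and two normal subgroups}

We largely follow the notation of \cite{GS}. An \emph{object} $X$ is a finite-dimensional Hilbert space or a finite set. Its dimension or cardinality is $|X|$, and $\Aut(X)$ is its unitary or symmetric group, with metric $d$. Direct sums and disjoint unions are written $\sqcup$. We put $s=1/2$ for $\C_{HS}$ and $s=1$ for $\C_P$. Then
\begin{equation}\label{agree}
d(a,b)\le 2\,(1-|Y|/|X|)^s\qquad\text{if $a,b\in\Aut(X)$ agree on $Y\subseteq X$.}
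\end{equation}
For $Y\subseteq X$ we let $\Aut(Y)$ act trivially on the complement of $Y$, and we compare its elements with those of $\Aut(X)$ in the metric of $\Aut(X)$. For a finite set $S$ put $d_S(\varphi,\psi)=\max_{g\in S}d(\varphi(g),\psi(g))$. We write $f\preceq g$ if $f\le Cg$, where $C$ depends only on the groups, embeddings and generating sets under consideration.

Let $G$ be finitely generated. An \emph{asymptotic homomorphism} is a sequence of maps $\varphi_n\colon G\to\Aut(X_n)$ with $d(\varphi_n(g)\varphi_n(h),\varphi_n(gh))\to0$ for all $g,h$. The group is \emph{flexibly stable} if for every such sequence there are $Y_n\supseteq X_n$ and homomorphisms $\psi_n\colon G\to\Aut(Y_n)$ with
$$|Y_n|/|X_n|\to1,\qquad d(\varphi_n(g),\psi_n(g))\to0\quad(g\in G).$$
It is \emph{stable} if one can take $Y_n=X_n$. For \emph{very flexible} stability the size of $Y_n$ is unrestricted, and $\varphi_n(g)$ is compared, in the normalization of $X_n$, with the compression or restriction of $\psi_n(g)$ to $X_n$.

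Let $\Rad(G)$ be the normal subgroup of those $g$ for which $d(\varphi_n(g),1)\to0$ for every asymptotic homomorphism. A homomorphism $G\to G'$ maps $\Rad(G)$ into $\Rad(G')$. By the usual amplification argument, $G$ is approximable exactly when $\Rad(G)=1$. Clearly $\Rad(G)\le\Res(G)$. By Mal'cev's theorem every homomorphism $G\to\Aut(X)$ kills $\Res(G)$. Therefore
\begin{equation}\label{radres}
\Rad(G)=\Res(G)\qquad\text{if $G$ is very flexibly stable.}
\end{equation}

The next facts are standard.

\begin{lemma}\label{easy}
\begin{enumerate}
\item A retract of a (flexibly) stable group is (flexibly) stable.
\item Let $N\trianglelefteq G$ lie in $\Rad(G)$. Then $\Rad(G/N)=\Rad(G)/N$, and if $G/N$ is (flexibly) stable, so is $G$.
\item If $N\trianglelefteq G$ is finite and $G$ is (flexibly) stable, so is $G/N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), pull back along the retraction, correct, and restrict. For (2), a set-theoretic section of $G\to G/N$ shows that each asymptotic homomorphism of $G$ is asymptotically equal to one pulled back from $G/N$. For (3), pull back to $G$ and correct. The subobject fixed by $N$ is $G$-invariant and its relative size tends to $1$. Let $G$ act trivially on its complement.
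\end{proof}

\subsection{Homomorphisms of finite groups}

For a finite group $H$, let $\Irr(H)$ be the finite set of classes of irreducible representations, respectively transitive actions. Let $\Lambda(H)$ be the free abelian group on $\Irr(H)$, with the $\ell^1$-norm weighted by the sizes of the underlying objects. The \emph{type} $\varphi^\#\in\Lambda(H)$ of $\varphi\colon H\to\Aut(X)$ lists the multiplicities of its constituents. Thus $\|\varphi^\#\|=|X|$.

\begin{prop}[{\cite[Section 4.1]{GS}}]\label{finite}
Let $\varphi_1,\varphi_2\colon H\to\Aut(X)$ be homomorphisms of a finite group.
\begin{enumerate}
\item $\|\varphi_1^\#-\varphi_2^\#\|\preceq d_H(\varphi_1,\varphi_2)^{1/s}|X|$.
\item If $\varphi_1^\#=\varphi_2^\#$, then $u\varphi_2u^{-1}=\varphi_1$ for some $u\in\Aut(X)$ with $d(u,1)\preceq d_H(\varphi_1,\varphi_2)$.
\end{enumerate}
\end{prop}

\subsection{Graphs of groups}

A graph of groups $\mathcal G$ is a finite connected oriented graph with vertex groups $G_v$, edge groups $H_e$ and embeddings $i_e^\pm\colon H_e\to G_{e^\pm}$, where $e^\pm$ are the endpoints of $e$. Unless we speak of a graph of amenable groups, there is at least one edge, the $G_v$ are finitely generated and the $H_e$ are finite. Put
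$$\Pi=\big\langle\, G_v,\ t_e\ \big|\ t_e\,i_e^-(h)\,t_e^{-1}=i_e^+(h)\ \ (h\in H_e)\,\big\rangle .$$
The fundamental group $G$ of $\mathcal G$ is obtained from $\Pi$ by killing the letters $t_e$ of a spanning tree. The subgroup of $\Pi$ formed by the loops at a fixed vertex maps isomorphically onto $G$ \cite[I.5.1]{Se}. So $G$ is a retract of $\Pi$, and it suffices to prove (flexible) stability for $\Pi$. Amalgams and HNN extensions correspond to graphs with one edge.

\begin{definition}
The graph of groups $\mathcal G$ is \emph{compatible} if for every edge $e$
$$(i_e^+)^{-1}\big(\Res(G_{e^+})\big)=(i_e^-)^{-1}\big(\Res(G_{e^-})\big).$$
\end{definition}

A \emph{system} $\varphi$ is a family of homomorphisms $\varphi_v\colon G_v\to\Aut(X_v)$. The sizes $|X_v|$ may differ and may be zero. Its \emph{defect} is
$$\partial\varphi=\Big((\varphi_{e^+}\circ i_e^+)^\#-(\varphi_{e^-}\circ i_e^-)^\#\Big)_e\in\bigoplus_e\Lambda(H_e).$$
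The defect is additive under $\sqcup$. If it vanishes, all $|X_v|$ are equal, since the graph is connected. For a system on a common object $X$ and elements $\tau_e\in\Aut(X)$ put
$$\err(\varphi,\tau)=\max_{e,\ h\in H_e}d\big(\tau_e\varphi_{e^-}(i_e^-(h))\tau_e^{-1},\ \varphi_{e^+}(i_e^+(h))\big).$$
Applying Proposition~\ref{finite} to each edge gives the following.

\begin{lemma}\label{glue}
We have $\|\partial\varphi\|\preceq\err(\varphi,\tau)^{1/s}|X|$. If $\partial\varphi=0$, then $\varphi$ extends to a homomorphism $\Pi\to\Aut(X)$ with $d(\varphi(t_e),\tau_e)\preceq\err(\varphi,\tau)$ for all $e$.
\end{lemma}

\section{Flexible stability and finite residuals}

\subsection{The group of defects}

\begin{prop}\label{key}
Let $\mathcal G$ be compatible. Then for every system $\varphi$ there is a system $\eta$, on objects $Z_v$, such that
$$\partial(\varphi\sqcup\eta)=0,\qquad |Z_v|\preceq\|\partial\varphi\|.$$
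\end{prop}
\begin{proof}
The defects of all systems form a submonoid $D$ of $\bigoplus_e\Lambda(H_e)$. We first show that $D$ is a group. It is enough to show that $\varphi$ is a summand of a system with zero defect when $\varphi$ is concentrated at one vertex $v$ and $\varphi_v$ is irreducible, respectively transitive.

Let $N_e\trianglelefteq H_e$ be the common preimage of the finite residuals. Since the edge groups are finite, there are finite quotients $G_u\to Q_u$ such that both maps $H_e\to Q_{e^\pm}$ have kernel exactly $N_e$, for all $e$. For $\C_P$ we also arrange that $\varphi_v$ factors through $Q_v$. The groups $Q_u$ and $H_e/N_e$ form a graph of finite groups. Its fundamental group is virtually free, so it has a finite quotient $Q$ into which every $Q_u$ embeds. Let $q\colon G\to Q$ be the resulting homomorphism.

For $\C_P$ write $X_v=Q_v/A$. The action of $G$ on $Q/A$ restricts to a system with zero defect, and $Q_v/A$ is one of the $G_v$-orbits.

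For $\C_{HS}$ let $\rho$ be the regular representation of $Q$ composed with $q$. Define
$$\psi_v=\varphi_v\otimes\rho|_{G_v},\qquad \psi_u=(\rho|_{G_u})^{\oplus|X_v|}\quad(u\ne v).$$
Recall that $\varphi_v$ kills $\Res(G_v)$. Hence each $\psi_{e^\pm}\circ i_e^\pm$ is a representation of $H_e/N_e$ of dimension $|X_v||Q|$ whose character vanishes off the identity. So $\partial\psi=0$. As $\rho$ contains the trivial representation, $\psi_v$ contains $\varphi_v$.

Thus $D$ is a free abelian group of finite rank. Fix a basis $b_1,\dots,b_k$ of $D$, and $2k$ systems with defects $\pm b_i$. For an arbitrary system $\varphi$ write $-\partial\varphi=\sum n_ib_i$. Equivalence of norms gives $\sum|n_i|\preceq\|\partial\varphi\|$. Take for $\eta$ the corresponding sum of the fixed systems.
\end{proof}

\subsection{Flexible stability of graphs of groups}

The following statement does not assume that the vertex groups are stable.

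\begin{theorem}\label{linear}
Let $\mathcal G$ be compatible, let $\varphi$ be a system on $X$, and suppose that $\err(\varphi,\tau)\le\delta$. Then there are $Y\supseteq X$ and a homomorphism $\psi\colon\Pi\to\Aut(Y)$ such that each $\psi|_{G_v}$ preserves $X$ and equals $\varphi_v$ on it, and
$$|Y|-|X|\preceq\delta^{1/s}|X|,\qquad d(\psi(t_e),\tau_e)\preceq\delta .$$
\end{theorem}
\begin{proof}
Take $\eta$ from Proposition~\ref{key}. The numbers $|X|+|Z_v|$ are all equal, so we may identify the $Z_v$ with one object $Z$. By Lemma~\ref{glue}, $|Z|\preceq\delta^{1/s}|X|$. On $Y=X\sqcup Z$ we have $\err(\varphi\sqcup\eta,\tau)\le\delta+2(|Z|/|Y|)^s\preceq\delta$. Now apply the second part of Lemma~\ref{glue}.
\end{proof}

\begin{theorem}\label{flex}
The fundamental group of a compatible graph of flexibly stable groups is flexibly stable. Compatibility is automatic if the vertex groups are also approximable.
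\end{theorem}
\begin{proof}
Let $\varphi_n$ be an asymptotic homomorphism of $\Pi$ on $X_n$. Correct its restriction to each vertex group. After adding trivial summands, the corrections act on a common object of size $(1+o(1))|X_n|$ containing $X_n$. With $\tau_e=\varphi_n(t_e)$ the error tends to zero, and Theorem~\ref{linear} gives the required homomorphisms. The last assertion follows from \eqref{radres}.
\end{proof}

\begin{exmp}
Thom \cite{Th} proved that $\mathrm{SL}_d(\Z)$ is flexibly $\C_P$-stable for $d\ge6$. Hence so is every amalgam or HNN extension of such groups over finite subgroups. Here only the central finite subgroups are almost normal.
\end{exmp}

Doubles are compatible, so Theorem~\ref{flex} contains the result of \cite{GS} on doubles. An arbitrary graph of groups can be reduced as follows. The embeddings $i_e^\pm$ are conjugate in $G$, so $R_e=(i_e^\pm)^{-1}(\Rad(G))$ does not depend on the sign. Let $M_v$ be the normal closure in $G_v$ of the images of the groups $R_e$ at $v$.

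\begin{lemma}\label{reduce}
The groups $G_v/M_v$ and $H_e/R_e$ form a graph of groups, whose fundamental group is $G/M$ for some $M\le\Rad(G)$. If all $G_v/M_v$ are flexibly stable, then this graph is compatible and $G$ is flexibly stable.
\end{lemma}
\begin{proof}
Since $M_v\le\Rad(G)$, the preimage of $M_{e^\pm}$ in $H_e$ is exactly $R_e$. This gives the graph of groups, and $M$ is the normal closure of all $M_v$. The new edge groups meet $\Rad(G/M)=\Rad(G)/M$ trivially. If $G_v/M_v$ is flexibly stable, then \eqref{radres} gives $\Res(G_v/M_v)\le\Rad(G/M)$. So the new graph is compatible. Apply Theorem~\ref{flex} and Lemma~\ref{easy}(2).
\end{proof}

By Dietzmann's lemma, finitely many almost normal finite subgroups lie in a common finite normal subgroup. Thus $M_v$ is finite when the edge groups are almost normal. In this case Lemmas~\ref{easy}(3) and~\ref{reduce} recover the flexible stability theorems of \cite[Section 5]{GS}.

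\section{Shrinking and stability}

\subsection{A sufficient condition}

To stay on the original object we must make room for the system $\eta$ without increasing the defect.

\begin{definition}
Let $\Gamma$ be generated by a finite set $S$, and let $\mathcal H$ be a non-empty finite family of finite subgroups. We call $\Gamma$ \emph{shrinkable over $\mathcal H$} if for every $\varepsilon>0$ the following holds for all sufficiently small $\lambda>0$. For any homomorphisms $\varphi_n\colon\Gamma\to\Aut(X_n)$ with $|X_n|\to\infty$ there are, along a subsequence, $Y_n\subseteq X_n$ and homomorphisms $\psi_n\colon\Gamma\to\Aut(Y_n)$ such that
$$\limsup_n d_S(\varphi_n,\psi_n)\le\varepsilon,\qquad \big\|(\psi_n|_H)^\#-(1-\lambda)(\varphi_n|_H)^\#\big\|=o(|X_n|)\quad(H\in\mathcal H).$$
\end{definition}

The last condition implies $|Y_n|=(1-\lambda+o(1))|X_n|$.

\begin{prop}\label{shrink}
Let $\mathcal G$ be compatible. If every vertex group is stable and is shrinkable over the adjacent edge groups, then the fundamental group is stable.
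\end{prop}
\begin{proof}
Suppose that $\Pi$ is not stable. Then some asymptotic homomorphism of $\Pi$, on objects $X_n$, stays at distance at least $c>0$ from all homomorphisms, measured on a finite generating set. By compactness $|X_n|\to\infty$. Correcting it on the vertex groups, we obtain systems $\varphi_n$ on $X_n$ and elements $\tau_{e,n}$ with $\err(\varphi_n,\tau_n)\to0$. Hence $\|\partial\varphi_n\|=o(|X_n|)$.

Fix $\varepsilon>0$, and choose $\lambda$ which is small enough for every vertex and satisfies $\lambda^s\le\varepsilon$. Shrinking at every vertex gives, along a subsequence, systems $\psi_n$ on $Y_{v,n}\subseteq X_n$ with
$$\|\partial\psi_n\|\le(1-\lambda)\|\partial\varphi_n\|+o(|X_n|)=o(|X_n|).$$
Proposition~\ref{key} completes $\psi_n$ to a system with zero defect and common size $(1-\lambda+o(1))|X_n|$. For large $n$ this is less than $|X_n|$. Add the same trivial summand at all vertices to reach size $|X_n|$, and place the added summands on the complements of the $Y_{v,n}$.

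We now have a system on $X_n$ with zero defect. By \eqref{agree} it is within $3\varepsilon+o(1)$ of $\varphi_n$ on generators. So its error with respect to $\tau_n$ is $\preceq\varepsilon+o(1)$. Lemma~\ref{glue} gives $c\preceq\varepsilon$, which is false for small $\varepsilon$.
\end{proof}

\subsection{Almost normal subgroups}

The next argument adapts the use of decomposing maps in \cite[Section 6]{GS}. We apply it to a normal subgroup containing the edge groups.

\begin{prop}\label{normal}
A stable group $\Gamma$ is shrinkable over any finite family of almost normal finite subgroups.
\end{prop}
\begin{proof}
The family lies in a finite normal subgroup $N$. Restriction of types is linear, so it suffices to shrink over $N$.

For a $\Gamma$-orbit $a\subseteq\Irr(N)$, call a homomorphism of $\Gamma$ \emph{$a$-pure} if all its $N$-constituents belong to $a$. The group $\Gamma$ permutes the $N$-isotypic components. Hence every homomorphism is a sum of pure ones, one for each orbit. For the same reason the $N$-type of an $a$-pure homomorphism on $X$ is $|X|$ times a vector depending only on $a$. For each $a$ that occurs, fix a non-zero $a$-pure homomorphism $\rho_a$.

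It is therefore enough to replace an $a$-pure $\varphi$ on $X$ by an $a$-pure $\psi$ on some $Y\subseteq X$, with
$$d_S(\varphi,\psi)\preceq\varepsilon,\qquad |Y|=(1-\lambda)|X|+O(1).$$
Choose $X'\subseteq X$ of size $\lceil(1-\lambda)|X|\rceil$. Every element of $\Aut(X)$ is at distance $\preceq\lambda^s$ from $\Aut(X')$ \cite[Section 2.4]{GS}. As $\lambda\to0$, these approximations turn any homomorphisms into an asymptotic homomorphism. So stability gives, for all $\lambda$ below a bound depending only on $\varepsilon$, a homomorphism $\varphi'$ on $X'$ with $d_S(\varphi,\varphi')\le\varepsilon$.

By Proposition~\ref{finite}(1), the complement in $X'$ of the $a$-pure part of $\varphi'$ has size $\preceq\varepsilon^{1/s}|X|$. Fill this complement with as many copies of $\rho_a$ as fit, and discard the bounded remainder. By \eqref{agree} the result is the required $\psi$.
\end{proof}

\subsection{Graphs of amenable groups}

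Fix a non-principal ultrafilter and a sequence $\mathbf X=(X_n)$ with $|X_n|\to\infty$. Let $\Aut(\mathbf X)$ be the metric ultraproduct of the groups $\Aut(X_n)$. A sequence of subobjects defines a projection in the tracial ultraproduct, respectively a Loeb measurable set. We call it a subobject of $\mathbf X$; its measure is its limiting relative size.

The \emph{statistics} of a homomorphism $\theta\colon A\to\Aut(\mathbf X)$ is, for $\C_{HS}$, its normalized trace. For $\C_P$ it is the function assigning to each finite subset of $A$ the measure of its common fixed points. We use the following consequence of the theorems of Connes, Ornstein--Weiss and Newman--Sohler. Both versions are proved in \cite[Section 3.2]{AP}.

\begin{quote}
(U) Two homomorphisms from a countable amenable group to $\Aut(\mathbf X)$ with equal statistics are conjugate.
\end{quote}

\begin{lemma}\label{split}
Let $A$ be countable and amenable, $\theta\colon A\to\Aut(\mathbf X)$ a homomorphism and $0<\lambda<1$. There is an invariant subobject of measure $\lambda$ such that the restrictions of $\theta$ to it and to its complement have the same statistics as $\theta$.
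\end{lemma}
\begin{proof}
Choose an asymptotic homomorphism $(\alpha_m)$ whose statistics converge to those of $\theta$. Any sequence of objects with sizes tending to infinity can be filled, up to negligible remainders, by copies of $\alpha_{m(n)}$, where $m(n)\to\infty$ slowly. Do this on two complementary subobjects of measures $\lambda$ and $1-\lambda$. By (U) the sum is conjugate to $\theta$.
\end{proof}

For amenable $\Gamma$, the first conclusion below is due to Ioana \cite{Io} for $\C_P$ and to Eckhardt and Shulman \cite{ES} for $\C_{HS}$.

\begin{prop}\label{amenable}
Let $\Gamma$ be a finitely generated flexibly stable group which is the fundamental group of a finite graph of amenable groups. Then $\Gamma$ is stable, and it is shrinkable over any finite family of finite subgroups.
\end{prop}
\begin{proof}
Denote the vertex groups of this splitting by $A_v$, the edge groups by $C_e$, and the associated group from Section 2.3 by $\Pi$. Let $\theta\colon\Gamma\to\Aut(\mathbf X)$ be a homomorphism, and pull it back to $\Pi$. For each $v$ let $\mathbf P_v$ be the subobject of measure $\lambda$ that Lemma~\ref{split} gives for $\theta|_{A_v}$.

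Fix an edge $e$. The subobjects $\mathbf P=\mathbf P_{e^+}$ and $\mathbf P'=\theta(t_e)\mathbf P_{e^-}$ are invariant under $C=i_e^+(C_e)$, and on each of them $C$ has the statistics of $\theta|_C$. We claim that some $u_e\in\Aut(\mathbf X)$ commutes with $\theta(C)$, carries $\mathbf P'$ onto $\mathbf P$, and is the identity outside their join.

For $\C_{HS}$, (U) says that the two projections are equivalent in the relative commutant of $\theta(C)$. This is a finite von Neumann algebra, so they are unitarily conjugate in the corner cut out by their join. For $\C_P$, the sets $\mathbf P\setminus\mathbf P'$ and $\mathbf P'\setminus\mathbf P$ are invariant and have equal measure. Unless they are null, they also have equal statistics, and by (U) they can be exchanged equivariantly. This proves the claim.

Define $\theta'\colon\Pi\to\Aut(\mathbf X)$ by $\theta'|_{A_v}=\theta|_{A_v}$ and $\theta'(t_e)=u_e\theta(t_e)$. Then $\theta'(t_e)$ carries $\mathbf P_{e^-}$ onto $\mathbf P_{e^+}$. Identify $\Gamma$ with the group of loops at a vertex $v_0$. Under $\theta'$ this group preserves the complement $\mathbf Y$ of $\mathbf P_{v_0}$. Let $\psi\colon\Gamma\to\Aut(\mathbf Y)$ be the restriction. By \eqref{agree}, $d_S(\theta,\psi)\preceq\lambda^s$.

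Every finite subgroup of $\Gamma$ lies in some $\gamma A_v\gamma^{-1}$, where $\gamma\in\Pi$ is a path joining $v$ to $v_0$. The element $\theta'(\gamma)$ carries the complement of $\mathbf P_v$ onto $\mathbf Y$. Hence $\psi$ and $\theta$ have the same statistics on every finite subgroup.

Along a subsequence, flexible stability corrects $\psi$ to homomorphisms $\psi_n$ on objects of size $(1-\lambda+o(1))|X_n|$. These fit inside $X_n$. Since $\lambda$ is arbitrary, no asymptotic homomorphism stays away from the homomorphisms into $\Aut(X_n)$. So $\Gamma$ is stable. Finally, the statistics of a finite group determine the normalized type by a linear formula. Thus, when $\theta$ comes from homomorphisms $\varphi_n$, the $\psi_n$ are as required for shrinkability.
\end{proof}

\subsection{Stability results}

\begin{theorem}\label{strict}
Let $\mathcal G$ have stable vertex groups and finite edge groups. Its fundamental group is stable in each of the following cases.
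\begin{enumerate}
\item At every vertex, the adjacent edge groups are almost normal.
\item Every vertex group is the fundamental group of a finite graph of amenable groups.
\item $\mathcal G$ is compatible, and every vertex satisfies one of these two conditions.
\end{enumerate}
\end{theorem}
\begin{proof}
Case (3) follows from Propositions~\ref{shrink}, \ref{normal} and~\ref{amenable}.

A graph of sofic groups with amenable edge groups has sofic fundamental group \cite{CHR}. So in case (2) the vertex groups are approximable, and $\mathcal G$ is compatible by \eqref{radres}.

In case (1) the groups $M_v$ of Lemma~\ref{reduce} are finite. So the $G_v/M_v$ are stable, the reduced graph is compatible, and its edge groups are almost normal. By case (3) the group $G/M$ is stable. By Lemma~\ref{easy}(2), so is $G$.
\end{proof}

\begin{exmp}
The amalgams of crystallographic groups in \cite[Section 7.1]{GS} are $\C_{HS}$-stable, and the double of the Grigorchuk group in \cite[Section 4.3]{GS} is $\C_P$-stable. In \cite{GS} they were shown to be flexibly stable.
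\end{exmp}

\section{Necessity of compatibility}

\subsection{A stable solvable group}

We need a stable group which stops being residually finite when one torsion element is killed. Fix distinct primes $p$ and $q$. Let
$$L=\bigoplus_{i\in\Z}\langle x_i\rangle,\quad x_i^q=1,\qquad B=L\rtimes\langle t\rangle,\quad tx_it^{-1}=x_{i+1}.$$
The lamplighter group $B$ acts on the additive group of $M=\mathbb F_p[L]$, with $L$ acting by multiplication and $t$ by the shift. Put
$$W=W_p=M\rtimes B,\qquad U=M\rtimes L=\ker(W\to\Z).$$
The group $W$ is solvable and is generated by $1\in M$, $x_0$ and $t$.

For a finite interval $I\subset\Z$, let $L_I=\langle x_i:i\in I\rangle$ and $U_I=\mathbb F_p[L_I]\rtimes L_I$. Reducing the indices and the exponent of $t$ modulo $n$ gives a finite quotient $\pi_n\colon W\to U_n\rtimes\Z/n$. It maps $U_I$ isomorphically onto $U_n$ whenever $|I|=n$. In particular $W$ is residually finite.

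Consider the idempotents $e_i=q^{-1}(1+x_i+\dots+x_i^{q-1})$ of $M$. The element $w=e_0(1-e_1)\in M$ has order $p$ in $W$.

\begin{lemma}\label{nonrf}
The group $\overline W=W/\langle\langle w\rangle\rangle$ is not residually finite.
\end{lemma}
\begin{proof}
We have $\overline W=(M/J)\rtimes B$, where $J$ is the ideal generated by all $e_i(1-e_{i+1})$. Map $M$ to $\overline{\mathbb F}_p$ by sending $x_i$ to a primitive $q$-th root of unity for $i\le0$ and to $1$ for $i\ge1$. This ring homomorphism kills $J$ and sends $e_1-e_0$ to $1$. So $e_1-e_0\notin J$.

In a finite quotient of $\overline W$, the image of $M/J$ is a finite $B$-module, on which some $t^n$ with $n\geq1$ acts trivially. As operators on this module, the $e_i$ satisfy $e_i=e_ie_{i+1}$ and $e_{i+n}=e_i$. Hence all of them equal $e_0e_1\cdots e_{n-1}$. Applying $e_1-e_0$ to the image of $1\in M$, we see that the element $e_1-e_0$ dies in the quotient.
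\end{proof}

To prove stability of $W$ we use two criteria. A \emph{trace} is a normalized positive definite class function. An \emph{IRS} is a random subgroup whose law is invariant under conjugation. Let $\Gamma$ be finitely generated and amenable.
\begin{itemize}
\item $\Gamma$ is $\C_{HS}$-stable if and only if every trace is a pointwise limit of normalized characters of finite-dimensional unitary representations \cite{HS}.
\item $\Gamma$ is $\C_P$-stable if and only if every IRS is a weak-$*$ limit of IRSs supported on finite index subgroups \cite[Theorem 1.3]{BLT}.
\end{itemize}
Our verification is in the spirit of the work on metabelian groups in \cite{LeLu,LV}.

\begin{lemma}\label{periodic}
The approximations in these criteria exist for every trace of $W$ vanishing outside $U$, and for every IRS of $W$ contained in $U$.
\end{lemma}
\begin{proof}
Let $\chi$ be such a trace. Transport its restriction to $U_{[0,n)}$ to a trace $\chi_n^0$ of $U_n$. Define
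$$\chi_n(g)=\frac1n\sum_{j=0}^{n-1}\chi_n^0(t^jgt^{-j})\quad(g\in U_n),\qquad \chi_n(g)=0\quad(g\notin U_n).$$
This is a trace of the finite group $\pi_n(W)$, so it is a limit of normalized characters. Let $g\in U_{[-r,r]}$ and $r\le j<n-r$. Then $t^jgt^{-j}\in U_{[0,n)}$, and the $j$-th term for $\pi_n(g)$ equals $\chi(g)$. If $g\notin U$, then $\pi_n(g)\notin U_n$ for large $n$. Therefore $\chi_n\circ\pi_n\to\chi$.

For an IRS $K\le U$, take $j$ uniform in $[0,n)$ and independent of $K$. Then $K_n=t^{-j}\pi_n(K\cap U_{[0,n)})t^j$ is an IRS of $\pi_n(W)$. For $r\le j<n-r$, the groups $\pi_n^{-1}(K_n)$ and $t^{-j}Kt^j$ have the same intersection with $U_{[-r,r]}$. A fixed $g\notin U$ lies in neither of them for large $n$. So $\pi_n^{-1}(K_n)$ converges in law to $K$.
\end{proof}

\begin{lemma}\label{index}
Let $A\rtimes P$ be finitely generated, with $A$ abelian of finite exponent, and let $K$ be an IRS of it. Almost surely, if the image of $K$ in $P$ has finite index, then $K$ has finite index.
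\end{lemma}
\begin{proof}
The image $P_0$ of $K$ and the intersection $A_0=K\cap A$ do not change under conjugation by $A$. Hence almost every conditional law of $K$ given $(P_0,A_0)$ is $A$-invariant.

Suppose that $P_0$ has finite index. Then it is finitely generated, and $K$ is determined by $A_0$ and lifts of finitely many generators. So the conditional law lives on a countable set, and almost surely the $A$-orbit of $K$ is finite. In other words, the normalizer $A_1$ of $K$ in $A$ has finite index in $A$.

The subgroups $A_0\le A_1$ are $P_0$-invariant. As $[K,A_1]\le A_0$, the group $P_0$ acts trivially on $A_1/A_0$. So $A_1/A_0$ is a quotient of $A_1\rtimes P_0$, which has finite index in $A\rtimes P$ and is therefore finitely generated. Being abelian of finite exponent, $A_1/A_0$ is finite. Thus $K$ has finite index.
\end{proof}

\begin{prop}\label{W}
The group $W$ is both $\C_P$-stable and $\C_{HS}$-stable.
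\end{prop}
\begin{proof}
Let $K$ be an IRS of $W$. Apply Lemma~\ref{index} first to its image in $B=L\rtimes\Z$ and then to $W=M\rtimes B$. Almost surely, either $K\le U$ or $K$ has finite index. Condition on these two invariant events and use Lemma~\ref{periodic}. This proves $\C_P$-stability.

The limits of normalized characters form a closed convex set, so for $\C_{HS}$ it suffices to treat an extreme trace $\chi$. By Lemma~\ref{periodic} we may assume that $\chi(g)\ne0$ for some $g\notin U$. Let $\pi$ be the associated representation, so that $\pi(W)''$ is a finite factor. We will show that this factor is finite-dimensional.

Let $A$ be an abelian normal subgroup of $\pi(W)$ of finite exponent. Then $A''=L^\infty(\widehat A,\nu)$, where $\nu$ is $W$-invariant. It is ergodic because $\pi(W)''$ is a factor. Let $f$ be the conditional expectation of $\pi(g)$ onto $A''$. For $b\in A''$ we have $fb=(g\cdot b)f$, so $f$ vanishes outside the fixed set of $g$. Since $\int f\,d\nu=\chi(g)\ne0$, this fixed set has positive measure. If points with finite orbits have positive measure, then by ergodicity $\nu$ lives on one finite orbit, and $A$ is finite.

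First take $A=\pi(M)$. The stabilizer in $B$ of a $\nu$-random point is an IRS of $B$. With positive probability it contains the image of $g$, which is not in $L$. By Lemma~\ref{index} it then has finite index. So $\pi(M)$ is finite.

Next let $A$ be the centralizer of $\pi(M)$ in $\pi(L)$. It has finite index in $\pi(L)$, is normal in $\pi(W)$, and is centralized by $\pi(U)$. Thus $W$ acts on $\widehat A$ through $\Z$, and every point fixed by $g$ has a finite orbit. So $A$ is finite.

It follows that $\pi(U)$ is finite. A non-zero power of $\pi(t)$ is then central, hence scalar, and $\pi(W)''$ is finite-dimensional.
\end{proof}

\subsection{Unstable amalgams}

Non-hyperlinear groups were constructed by Alekseev, Liu and Thom \cite{ALT}. A convenient example is the Brin--Thompson group $\Sigma=nV$ for large $n$, which is not hyperlinear by a theorem of Fournier-Facio \cite[Theorem A.1]{FSS}. This group is finitely generated and simple, and it contains every finite group. Simplicity gives $\Rad(\Sigma)=\Sigma$ for both classes. In particular $\Sigma$ is stable, for a well-known vacuous reason.

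\begin{theorem}\label{sharp}
Let $N_1\ne N_2$ be normal subgroups of a finite group $H$. There are finitely generated groups $G_1,G_2$ containing $H$, stable for both $\C_{HS}$ and $\C_P$, such that $H\cap\Res(G_j)=N_j$ and $G_1*_HG_2$ is not very flexibly stable for either class. The same failure occurs for the HNN extension of the stable group $G_1*G_2$ that conjugates the two copies of $H$.
\end{theorem}
\begin{proof}
By symmetry assume $N_2\not\le N_1$. Choose $h\in N_2$ whose image $\bar h$ in $H/N_1$ has prime order $p$. Let $A$ be the amalgam of $W=W_p$ and $H/N_1$ that identifies $w$ with $\bar h$. It is stable by Proposition~\ref{W} and Theorem~\ref{strict}(2). It is residually finite, as is every amalgam of residually finite groups over a finite subgroup \cite{Ba}.

Fix an embedding $H\to\Sigma$, and embed $H$ diagonally in
$$G_1=\Sigma\times A,\qquad G_2=\Sigma\times(H/N_2).$$
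Both groups are stable by Lemma~\ref{easy}(2). In each of them the finite residual is $\Sigma$, so $H\cap\Res(G_j)=N_j$.

Let $G$ be the amalgam or the HNN extension in the statement. By Lemma~\ref{nonrf} there is $g\in W$ whose image in $\overline W$ is a non-trivial element of $\Res(\overline W)$.

Consider a homomorphism from $G$ to a finite group. It kills both copies of $\Sigma$. So it kills the copy of $h$ in $G_2$, hence the copy of $h$ in $G_1$, and hence $\bar h=w$. Its restriction to $W$ therefore factors through $\overline W$ and kills $g$. Thus $g\in\Res(G)$.

On the other hand, $W\to\overline W$ extends to $G$: send both copies of $\Sigma$, both groups $H/N_j$ and the stable letter, if present, to the identity. The group $\overline W$ is solvable, hence sofic and hyperlinear. So $g\notin\Rad(G)$ for either class. By \eqref{radres}, $G$ is not very flexibly stable.
\end{proof}

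\begin{exmp}
The last two paragraphs apply verbatim to $W_2*_{\Z/2}nV$, where $w$ is identified with any involution of $nV$. This is an amalgam of two Hilbert--Schmidt stable groups over a group of order two that is not very flexibly Hilbert--Schmidt stable.
\end{exmp}

\section{Further remarks}

\subsection{Cones of restrictions}

\begin{prop}\label{cone}
There are a finitely generated metabelian group $G$ and a finite subgroup $H$ such that, for both classes, the types of restrictions to $H$ of homomorphisms $G\to\Aut(X)$ form a semigroup that is not finitely generated.
\end{prop}
\begin{proof}
By \cite{Be} there is a finite set $T$ of Wang tiles that tiles the plane but admits no doubly periodic tiling. Let $G=(\Z/2)^T\wr\Z^2$, with lamps $a_{\tau,z}$ for $\tau\in T$ and $z\in\Z^2$. Let $H$ be generated by the lamps at $(0,0)$, $(1,0)$ and $(0,1)$. Call $\sigma\in\Irr(H)$ \emph{legal} if exactly one lamp at each of these sites acts non-trivially and the three corresponding tiles match. The total size $f(\xi)$ of the illegal constituents of a type $\xi$ is linear in $\xi$.

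Given a homomorphism of $G$ on a non-zero object, take a point, respectively a joint eigenvector of the lamps. The set of lamps that move it is doubly periodic, so it does not describe a tiling. Some translate of the point or vector then lies in an illegal constituent. Thus $f>0$ on all non-zero elements of the semigroup.

Now repeat an $n\times n$ square of a tiling periodically to get $c\colon(\Z/n)^2\to T$. Let $G$ act on $\{\pm1\}\times(\Z/n)^2$, where $z\in\Z^2$ translates by $-z$, and $a_{\tau,z}$ changes the sign over $y$ exactly when $c(y+z)=\tau$. For $\C_{HS}$ take the representation on the functions that are odd in the sign. In both cases $f(\xi)/\|\xi\|=O(1/n)$. A finite generating set would bound this ratio away from zero.
\end{proof}

\subsection{An open question}\label{open}

Theorem~\ref{strict} makes an assumption on each vertex which Theorem~\ref{flex} does not need. We have not been able to settle the following.

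\begin{question}
Is an amalgam of two residually finite Hilbert--Schmidt stable groups over a finite subgroup always Hilbert--Schmidt stable?
\end{question}

By Theorem~\ref{flex}, a counterexample would be flexibly stable without being stable. By Proposition~\ref{shrink}, one of its factors would be a stable group that is not shrinkable.

\end{document}
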